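# Torsion Primes of the Cremona Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** A prime $p$ is a torsion prime of the Cremona group $\mathrm{Cr}_n$ if some finite abelian $p$-subgroup of $\mathrm{Cr}_n$ lies in no algebraic torus. Popov asked what these primes are, and whether there are finitely many. We show that for $n\ge5$ every prime is a torsion prime. For $p\ge7$ and $n\ge 5$ we also find an element of order $p^2$ that lies in no connected algebraic subgroup of $\mathrm{Cr}_n$. All these subgroups become diagonalizable in $\mathrm{Cr}_{n+2}$.

## Introduction

The ground field is $\mathbf C$ unless another is named. We study the position of finite abelian subgroups of $\mathrm{Cr}_n=\mathrm{Bir}(\mathbf P^n)$ relative to its algebraic tori.

In a connected reductive group, every finite abelian $p$-subgroup lies in a torus unless $p$ is one of finitely many *torsion primes* [St]. The plane Cremona group behaves in much the same way [B]. Popov therefore introduced the set $\mathrm{Tors}(\mathrm{Cr}_n)$ of primes $p$ for which some finite abelian $p$-subgroup of $\mathrm{Cr}_n$ lies in no torus. Here a *torus* of $\mathrm{Cr}_n$ is the image of a faithful rational action of some $(\mathbf C^*)^r$ on $\mathbf P^n$. He showed in [P1] that
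$$\mathrm{Tors}(\mathrm{Cr}_1)=\{2\},\qquad \mathrm{Tors}(\mathrm{Cr}_2)=\{2,3,5\}.$$
He asked for $\mathrm{Tors}(\mathrm{Cr}_n)$ explicitly [P1, Question 20], and whether it is finite [P2]. Prokhorov's survey [Pr] notes that $2,3,5$ are torsion primes for all $n\ge2$, and records the full set as unknown for $n\ge3$.

The primes $p\le n+1$ are torsion primes for a simple reason. The Heisenberg subgroup $(\mathbf Z/p)^2$ of $\mathrm{PGL}_p$ has no fixed point on $\mathbf P^{p-1}\times\mathbf P^{n+1-p}$, and for abelian groups the existence of a fixed point is a birational invariant [RY, Appendix]. This obstruction disappears for $p>n+1$. Every finite $p$-subgroup of $\mathrm{Cr}_n$ is then abelian of rank at most $n$ and has a fixed point on each smooth projective model [H], [X]. We show that the analogy with reductive groups fails nevertheless.

Call a subgroup of $\mathrm{Cr}_n$ *toral* if it lies in a torus. Our main results are as follows.

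**Theorem A.** *Let $n\ge5$. For every prime $p$, the group $\mathrm{Cr}_n$ has a non-toral subgroup isomorphic to $(\mathbf Z/p)^3$. Hence $\mathrm{Tors}(\mathrm{Cr}_n)$ is the set of all primes.*

**Theorem B.** *Let $n\ge5$ and let $p\ge7$ be a prime. Let $G$ be a finite abelian group generated by at most $n-2$ elements, whose order is a multiple of $p$ other than $p$. Then $G$ is isomorphic to a non-toral subgroup of $\mathrm{Cr}_n$.*

*In particular, $\mathrm{Cr}_n$ has an element of order $p^2$ that lies in no connected algebraic subgroup.*

**Theorem C.** *In Theorems A and B, each group is realized by infinitely many conjugacy classes of non-toral subgroups that become conjugate in $\mathrm{Cr}_{n+2}$ to groups of diagonal matrices.*

**Remark D.** We compare these statements with earlier work.

(1) The fixed point obstruction above, and the obstruction $H^1(G,\mathrm{Pic})$ used in [Pr], are unchanged when variables are added. By Theorem C, no such obstruction detects our subgroups.

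(2) Popov used stably rational irrational threefolds to construct non-linearizable tori in $\mathrm{Cr}_n$ for $n\ge5$ [P1], [P3]. Our subgroups lie in the centralizers of tori of this kind. We add a finite group of symmetries of the quotient variety, and show that a finite part of the torus already prevents these symmetries from being toral.

(3) The two invariants in Section 2 are modelled on the equivariant Burnside invariants of [KPT] and [KrT]. We prove their invariance directly.

(4) Theorem A uses only established results. Theorem B, and the corresponding part of Theorem C, also use the recent preprints [TZ] and [GX], through Example 1.2.

(5) We do not determine $\mathrm{Tors}(\mathrm{Cr}_3)$ or $\mathrm{Tors}(\mathrm{Cr}_4)$.

## Section 1. Examples

We write $\sim$ for birational equivalence. A variety is *$r$-ruled* if it is birational to some $M\times\mathbf P^r$, and *ruled* if it is $1$-ruled.

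A *seed* is a morphism $\pi:Y_0\to\mathbf P^1$ from a smooth projective irrational threefold, whose generic fibre $S$ has the property that $S\times\mathbf P^2$ is rational over $\mathbf C(t)=\mathbf C(\mathbf P^1)$. In particular $Y_0$ is rationally connected. We always choose the coordinate $t$ so that the fibre $S_\infty$ is a smooth rational surface.

**Example 1.1.** Beauville, Colliot-Thélène, Sansuc and Swinnerton-Dyer [BCSS] constructed irrational threefolds
$$y^2-a(t)z^2=P(x,t),$$
where $P$ is an irreducible cubic in $x$ with discriminant $a(t)$. For the corresponding surface $S$ over $\mathbf C(t)$, Shepherd-Barron [SB] proved that $S\times\mathbf P^2$ is rational over $\mathbf C(t)$. A smooth projective model of this fibration is therefore a seed. This is the only seed needed for Theorem A.

**Example 1.2.** Tschinkel and Zhang [TZ, Proposition 5.1 and its proof] give a smooth cubic threefold birational to a fibration over $\mathbf P^1$ whose generic fibre $S$ has these properties:

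- $S$ is a quartic del Pezzo surface over $k=\mathbf C(t)$ with a rational point;
- the Galois group acts on $\mathrm{Pic}\,\overline S$ through a subgroup of the group $I_3$ of [TZ, Proposition 4.1];
- $\mathrm{Pic}\,\overline S$ is a stably permutation module [TZ, Lemma 4.2].

Let $Y_0\to\mathbf P^1$ be a smooth projective model. Gong and Xu [GX] proved that the product of any smooth cubic threefold with $\mathbf P^1$ is irrational. By the following claim, we obtain *a seed with $Y_0\times\mathbf P^1$ irrational*.

**Claim 1.2.1.** *$S\times\mathbf P^2$ is rational over $k$.*

The method, which uses a torsor under a small torus, goes back to [BCSS] and [SB]. We believe that this extension has been observed elsewhere and claim no novelty for it. We give a proof because [TZ] has $\mathbf P^{11}$ in place of $\mathbf P^2$.

*Proof.* Write $\overline S$ as the blow-up of $\mathbf P^2$ at the coordinate points $p_1,p_2,p_3$, at $p_4=(1,1,1)$, and at $p_5=(w_1,w_2,w_3)$. The $w_i$ are distinct and non-zero. Let $E_i$ be the exceptional curves, and $L_{ij}$ the proper transforms of the lines $p_ip_j$.

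In [TZ], the sixteen lines of $\overline S$ are labelled by the odd subsets of $\{1,\dots,5\}$: $E_i$ by $\{i\}$, and $L_{ij}$ by the complement of $\{i,j\}$. Renumber their indices $1,2,5$ as $1,2,3$. Each generator of $I_3$ is then a permutation preserving $\{1,2,3\}$, composed with a switch of membership that affects all or none of $1,2,3$. Hence, for a suitable choice of the blow-down, the Galois group permutes the four triples
$$\{E_1,E_2,E_3\},\quad\{L_{23},L_{13},L_{12}\},\quad\{L_{14},L_{24},L_{34}\},\quad\{L_{15},L_{25},L_{35}\}.$$
The differences within each triple span the same lattice $R=\langle E_1-E_2,E_2-E_3\rangle$, which is therefore Galois stable.

Let $T_R$ be the torus with character module $R$, and let $M\to S$ be the $T_R$-torsor induced by a universal torsor [CS]. Since $\mathrm{Pic}\,\overline S$ is stably permutation, universal torsors are generically trivial by Hilbert's Theorem 90. Two-dimensional tori are rational [V], so
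$$M\sim S\times T_R\sim S\times\mathbf P^2.$$
Also $M(k)$ is dense, because $S$ is unirational over $k$ [M].

On $\overline M$, the pull-backs of the three lines in each triple are linearly equivalent. Since $R$ injects into $\mathrm{Pic}\,\overline S$, all units on $\overline M$ are constant. Thus each triple spans a well-defined net, and the Galois group permutes the four nets.

Let $z$ be the homogeneous coordinates on $\mathbf P^2$. Let $e_i/e_j$ be the fibre coordinates on $\overline M$, with divisors the pull-backs of $E_i-E_j$. With $\times$ denoting the cross product, the four nets are
$$a=(e_i),\quad a'=(z_ie_i),\quad b=\big((z\times p_4)_i/e_i\big),\quad b'=\big((z\times p_5)_i/e_i\big),\qquad i=1,2,3.$$
The map $(a,a')$ is birational onto $\mathbf P^2\times\mathbf P^2$. Put $D=\mathrm{diag}(w_1,w_2,w_3)$. Regard $a,a'$ as points and $b,b'$ as lines of one plane. Then
$$a\in b,\qquad a'\in b,\qquad a'\in b',\qquad Da\in b'. \tag{1}$$
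These conditions determine $b,b'$ unless $a'=a$ or $a'=Da$. The solutions of those two kinds form a set of dimension at most $3$. So the variety (1) has a unique four-dimensional component, and it is birational to $\overline M$.

Fix a general point of $M(k)$, with image $(a_0,a_0',b_0,b_0')$. Projecting each of the four planes from its base point gives
$$\varphi:\overline M\dashrightarrow(\mathbf P^1)^4,\qquad (a,a',b,b')\mapsto(\ell,\ell',P,P')=(\overline{a_0a},\ \overline{a_0'a'},\ b\cap b_0,\ b'\cap b_0').$$
Take a general $(\ell,\ell',P,P')$. The solutions of (1) with $a\in\ell$, $a'\in\ell'$, $P\in b$ and $P'\in b'$ correspond to the fixed points of the projectivity
$$\ell\longrightarrow\ell'\longrightarrow D\ell\xrightarrow{\ D^{-1}\ }\ell,$$
whose first two arrows are the projections from $P$ and $P'$. One fixed point is $a_0$. As $P$ moves on $b_0$, the multiplier at $a_0$ is a non-zero constant times $(a_0'-P)/(a_0-P)$, in an affine coordinate on $b_0$. So the multiplier is not $1$ in general, and there is exactly one other fixed point. All four entries of the corresponding solution differ from those of the base point. Hence $\varphi$ is birational.

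The Galois group permutes the four pencils defining $\varphi$. Thus $M$ is $k$-birational to a form of $(\mathbf P^1)^4$, that is, to a product of Weil restrictions of conics. This form has a $k$-point, so it is rational. ∎

**Example 1.3.** Fix a seed $\pi:Y_0\to\mathbf P^1$, an integer $d\ge1$, a non-trivial finite subgroup $\Gamma\subset(\mathbf C^*)^d$, and an integer $e\ge d+2$. We construct a $\Gamma$-variety $Y$ of dimension $d+2$.

The group $\Gamma$ acts diagonally on $\mathbf C(x_1,\dots,x_d)$. Its invariant field is generated by $d$ monomials, so it is the function field of another $\mathbf P^d$. Let $s$ be the ratio of two general forms of degree $e$ on this second $\mathbf P^d$.

Choose smooth projective models $B\to B'$ of the two fields on which $s$ is a morphism to $\mathbf P^1$. After subtracting a general constant from $s$, the fibres $Z\subset B$ and $Z'\subset B'$ over $0$ are smooth. Moreover each component of $Z$ dominates a component of $Z'$, and $Z\to Z'$ has degree $|\Gamma|$.

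If $d=1$, then $Z'$ consists of $e$ points. If $d\ge2$, then $Z'$ is irreducible and of general type, with geometric genus $\binom{e-1}{d}$. In either case no component of $Z$ or $Z'$ is uniruled.

Let $K=\bigcup_m\mathbf C((\varepsilon^{1/m}))$. Define
$$Y=B_K\times_{\mathbf P^1_K}(Y_0)_K,\qquad\text{where } B_K\to\mathbf P^1_K \text{ is given by } t=s/\varepsilon .$$
The group $\Gamma$ acts faithfully on $K(Y)$ through the first factor. The quotient $Y/\Gamma$ is birational to the variety obtained in the same way from $B'$. By the definition of a seed, there is a $\Gamma$-equivariant birational equivalence
$$Y\times\mathbf P^2\sim\mathbf P^d\times\mathbf P^4, \tag{2}$$
where $\Gamma$ acts diagonally on $\mathbf P^d$ and trivially on $\mathbf P^2$ and $\mathbf P^4$.

We use the specialization homomorphism of Kontsevich and Tschinkel [KoT], in the form given in [NO, Section 3]. Let $\mathbf Z[\mathrm{Bir}_F]$ be the ring that is additively free on the birational classes of varieties over a field $F$. There is a ring homomorphism
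$$\mathrm{Vol}:\mathbf Z[\mathrm{Bir}_K]\to\mathbf Z[\mathrm{Bir}_{\mathbf C}]$$
with the following property. If $\mathcal Y$ is proper and strictly semistable over $\mathbf C[[\varepsilon]]$, then
$$\mathrm{Vol}[\mathcal Y_K]=\sum_E(-1)^{c(E)}[E\times\mathbf P^{c(E)}].$$
Here $E$ runs over the strata of the special fibre, and $c(E)$ is the codimension in that fibre.

In either ring, let $J_r$ be the ideal generated by $[\mathbf P^r]$. It is the additive span of the $r$-ruled classes, and $\mathrm{Vol}(J_r)\subset J_r$.

**Claim 1.3.1.** *Let $Z_i$ and $Z_i'$ be the components of $Z$ and $Z'$. Modulo $J_2$,*
$$\mathrm{Vol}[Y]\equiv\sum_i[Z_i\times Y_0],\qquad \mathrm{Vol}[Y/\Gamma]\equiv\sum_i[Z_i'\times Y_0].$$

*Proof.* Let $\mathcal P$ be the blow-up of the $s$-line over $\mathbf C[[\varepsilon]]$ at $s=\varepsilon=0$. Both $s$ and $t=s/\varepsilon$ are morphisms on $\mathcal P$. Its special fibre is the union of the $s$-line, on which $t=\infty$, and the $t$-line, on which $s=0$. Put
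$$\mathcal Y=B\times_{\mathbf P^1_s}\mathcal P\times_{\mathbf P^1_t}Y_0.$$
The map $B\to\mathbf P^1_s$ is smooth over $0$, and $\pi$ is smooth over $\infty$. So $\mathcal Y\to\mathcal P$ is smooth over the node of the special fibre. Over the other points of that fibre, $\mathcal Y$ is smooth over $B\times\mathrm{Spec}\,\mathbf C[[\varepsilon]]$ or over $Y_0\times\mathrm{Spec}\,\mathbf C[[\varepsilon]]$.

Thus $\mathcal Y$ is a strictly semistable model of $Y$. The components of its special fibre are $B\times S_\infty$ and the $Z_i\times Y_0$. They meet along the $Z_i\times S_\infty$. Every stratum with a factor $S_\infty$ is $2$-ruled, which gives the first formula. The same argument applies to $B'$. ∎

**Claim 1.3.2.** *Let $j\in\{0,1\}$ and suppose that $Y_0\times\mathbf P^j$ is irrational. Then:*

(i) *$Y\times\mathbf P^j$ is not $(j+1)$-ruled;*

(ii) *$Y\times\mathbf P^j$ is not birational to $(Y/\Gamma)\times\mathbf P^j$;*

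(iii) *different values of $e$ give different birational classes $(Y/\Gamma)\times\mathbf P^j$.*

*Proof.* Put $V=Y_0\times\mathbf P^j$. We first show that $N\times V$ is not $(j+1)$-ruled if $N$ is not uniruled.

Suppose that $N\times V\sim M\times\mathbf P^{j+1}$. The projection to $N$ contracts the general copy of $\mathbf P^{j+1}$, so it factors through $M$. Taking geometric generic fibres over $N$, we get $V_\Omega\sim M_\Omega\times\mathbf P^{j+1}$, where $\Omega=\overline{\mathbf C(N)}$. Here $M_\Omega$ is a rationally connected surface, hence rational. So $V$ is rational over $\Omega$, and therefore over $\mathbf C$. This is a contradiction.

By Claim 1.3.1, the volumes of $Y\times\mathbf P^j$ and $(Y/\Gamma)\times\mathbf P^j$ modulo $J_{j+1}$ are
$$\sum_i[Z_i\times V]\qquad\text{and}\qquad\sum_i[Z_i'\times V].$$
Each term is a basis element of $\mathbf Z[\mathrm{Bir}_{\mathbf C}]/J_{j+1}$. The first sum is therefore non-zero, which proves (i).

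By passing to maximal rationally connected quotients, the two sums determine the number and the birational classes of the $Z_i$ and of the $Z'_i$. This proves (iii). It also proves (ii) for $d=1$, since $Z$ has $e|\Gamma|$ points. For $d\ge2$, equality of the sums would give a dominant rational self-map of $Z'$ of degree $|\Gamma|>1$. A variety of general type has no such map. ∎

The field $K$ is algebraically closed, of characteristic zero, and of the cardinality of the continuum. So it is isomorphic to $\mathbf C$. From now on we regard $Y$ as a complex variety through such an isomorphism. This does not change the subgroup $\Gamma$ of the diagonal torus, which is defined by monomial equations. We also replace $Y$ by a smooth projective model on which $\Gamma$ acts regularly.

**Example 1.4.** Let $n\ge5$ and $d=n-4$. Let
$$G\subset(\mathbf C^*)^d\times(\mathbf C^*)^2$$
be a finite subgroup whose image $\Gamma$ in $(\mathbf C^*)^d$ is non-trivial. Take $Y$ as in Example 1.3, and put
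$$X=Y\times\mathbf P^1\times\mathbf P^1 .$$
Let $G$ act on $Y$ through $\Gamma$, and on the coordinates $u,v$ of the two lines through $(\mathbf C^*)^2$. The action is faithful. By (2), $X$ is rational of dimension $n$. So $G$ becomes a subgroup of $\mathrm{Cr}_n$, well defined up to conjugacy.

## Section 2. Proofs of Theorems

Theorems A, B and C will be deduced from two statements about Example 1.4. We write $\mu_m$ for the group of $m$-th roots of unity.

**Theorem 2.1.** *In Example 1.4, suppose that $G$ contains $\{1\}\times\mu_p\times\mu_p$ for some prime $p$. Then $G$ is not toral.*

**Theorem 2.2.** *In Example 1.4, suppose that $Y_0\times\mathbf P^1$ is irrational and that $G$ contains $\{1\}\times\mu_p\times\{1\}$ for some prime $p\ge7$. Then $G$ is not toral.*

We recall two standard facts.

**(F1)** Let a torus $T$ of dimension $r$ act faithfully and rationally on a variety. Then the variety is equivariantly birational to $W\times(\mathbf P^1)^r$. Here $W$ is smooth and projective with trivial action, and $T\cong(\mathbf C^*)^r$ scales the $r$ coordinates ([R]; see also [P3]).

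**(F2)** Let $G$ be a finite group. An equivariant birational map of smooth projective $G$-varieties is a composite of blow-ups and blow-downs along smooth $G$-stable centres [AKMW, Theorem 0.3.1]. The centres may be disconnected. We may assume that their components have codimension at least $2$.

In Lemmas 2.3–2.5, $G$ is any finite abelian group. In Lemmas 2.3 and 2.5 it acts faithfully on a smooth projective variety $X$ of dimension $n$. The stabilizer of a subvariety $F$ is denoted by $G_F$.

Let $X'\to X$ be a blow-up as in (F2), with centre $C$, and let $A\subset G$ be a subgroup. For a component $D$ of $C^A$, decompose $N=N_{C/X}|_D$ into eigenbundles $N_\chi$ for $A$. The components of $(X')^A$ are:

- the proper transforms of the components of $X^A$ not contained in $C$;
- the bundles of lines $\mathbf P(N_\chi)\to D$, for $\chi\ne1$ and $N_\chi\ne0$.

The components of $X^A$ contained in $C$ are the $D$ with $N_1=0$. Since $G$ is abelian, the stabilizer of $\mathbf P(N_\chi)$ is $G_D$.

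**Lemma 2.3.** *Let $A\subset G$ be isomorphic to $(\mathbf Z/p)^2$. Consider the non-ruled components $F$ of $X^A$ of codimension $2$, each with its $G_F$-action. The set of their equivariant birational classes is a $G$-birational invariant of $X$.*

*Proof.* The group $A$ acts faithfully on the normal spaces to $X^A$. So every component of $X^A$ has codimension at least $2$. In codimension $2$, the two normal characters are distinct and non-trivial.

By (F2), it suffices to treat one blow-up. Proper transforms keep their classes. If a component $F$ of codimension $2$ lies in $C$, then it is a component of $C$. It is replaced by two components $\mathbf P(N_\chi)$, each $G_F$-isomorphic to $F$.

Conversely, suppose that $\mathbf P(N_\chi)\to D$ is non-ruled of dimension $n-2$. Then $N_\chi$ has rank one, so $\mathbf P(N_\chi)$ is $G_D$-isomorphic to $D$. Having dimension $n-2$, the variety $D$ is a component of $X^A$. ∎

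*Proof of Theorem 2.1.* Put $A=\{1\}\times\mu_p\times\mu_p$. Then $X^A$ consists of four $G$-stable copies of $Y$. They have codimension $2$, they are not ruled by Claim 1.3.2 with $j=0$, and $G$ acts non-trivially on each of them.

Suppose that $G$ lies in a torus $T$, and consider the model $W\times(\mathbf P^1)^r$ of (F1). Each component of its $A$-fixed locus is a product of $W$, some of the lines, and points $0$ or $\infty$ on the other lines. Such a component is either ruled or fixed pointwise by $T$, and hence by $G$. This contradicts Lemma 2.3. ∎

For Theorem 2.2 we must handle fixed components that are ruled. We do so by taking their normal eigenvalues into account.

**Lemma 2.4.** *Let $G$ act on a variety $D$, and let $N$ be a $G$-equivariant vector bundle of rank $2$ on $D$. Then $\mathbf P(N)/G\sim(D/G)\times\mathbf P^1$.*

*Proof.* The space of rational sections of $N$ is spanned over $\mathbf C$ by eigenvectors of $G$. Choose two that are independent over $\mathbf C(D)$. They identify $\mathbf C(\mathbf P(N))$ with $\mathbf C(D)(u)$, where $G$ acts on $u$ by a character.

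The graded ring $\mathbf C(D)[u,u^{-1}]^G$ has degree zero part $\mathbf C(D)^G$ and contains $u^{|G|}$. All its non-zero homogeneous elements are invertible. So it is a Laurent polynomial ring in one variable over $\mathbf C(D)^G$. Its fraction field is $\mathbf C(D)(u)^G$. ∎

Now fix $h\in G$ of odd prime order $p$, and put $\zeta=\exp(2\pi\sqrt{-1}/p)$. Let $F$ be a component of $X^h$ of codimension $c$, and let $\lambda_1,\dots,\lambda_c$ be the eigenvalues of $h$ on its normal bundle. Define the *weight* and the *type* of $F$ by
$$w(F)=\prod_{i=1}^c\frac1{1-\lambda_i},\qquad \tau(F)=\big([F\times\mathbf P^{c-1}],\ [(F/G_F)\times\mathbf P^{c-1}]\big).$$
The weight has the form of the local term in the holomorphic Lefschetz formula [AB]. Let $\Lambda\subset\mathbf Q(\zeta)$ be the additive group generated by the numbers
$$c_a=\frac1{(1-\zeta^a)(1-\zeta^{-a})}=\frac1{4\sin^2(\pi a/p)},\qquad a\in(\mathbf Z/p)^*/\{\pm1\}.$$

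**Lemma 2.5.** *Let $\tau$ be a pair of birational classes whose first entry is not $2$-ruled. Then*
$$I_\tau(X,h)=\sum_{\tau(F)=\tau}w(F)\ \in\ \mathbf Q(\zeta)/\Lambda$$
*is a $G$-birational invariant of $X$.*

*Proof.* Again we treat one blow-up. Proper transforms keep their types and weights. It remains to examine the change over each component $D$ of $C^h$.

Suppose that $\dim D\le n-3$. Every component that appears or disappears over $D$ has a type with first entry $[D\times\mathbf P^{n-1-\dim D}]$. This class is $2$-ruled, so the component is not counted.

Suppose that $\dim D=n-2$. Then $N$ has rank $2$. Its eigenvalues $\lambda,\mu$ are not both $1$, and there are three cases.

(a) $\lambda=1\ne\mu$. No component disappears. One appears, with eigenvalues $\mu,\mu^{-1}$, and its weight lies in $\Lambda$.

(b) $1,\lambda,\mu$ are distinct. Then $D$ is replaced by two $G_D$-isomorphic copies of itself, with eigenvalues $(\lambda,\mu/\lambda)$ and $(\mu,\lambda/\mu)$. The type is unchanged, and
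$$\frac1{(1-\lambda)(1-\mu)}=\frac1{(1-\lambda)(1-\mu/\lambda)}+\frac1{(1-\mu)(1-\lambda/\mu)}.$$

(c) $\lambda=\mu\ne1$. Then $D$ is replaced by the divisor $\mathbf P(N)$, with eigenvalue $\lambda$. The type is unchanged by Lemma 2.4, and
$$\frac1{(1-\lambda)^2}-\frac1{1-\lambda}=-\frac1{(1-\lambda)(1-\lambda^{-1})}\in\Lambda .$$

In each case $I_\tau$ is unchanged. ∎

The next lemma corresponds to the non-vanishing of the torsion symbol $[1,0]+[-1,0]$ discussed in [HKT].

**Lemma 2.6.** *If $p\ge7$, then $1\notin\Lambda$.*

*Proof.* The identity $\sum_{a=1}^{p-1}\sin^{-2}(\pi a/p)=(p^2-1)/3$ gives
$$\sum_{a\in(\mathbf Z/p)^*/\{\pm1\}}c_a=\frac{p^2-1}{24}.$$
All $c_a$ are positive, and $c_1>p^2/(4\pi^2)>(p^2-1)/48$. Hence the matrix $(c_{ab^{-1}})_{a,b}$ is strictly diagonally dominant, and so invertible.

Applying $\mathrm{Gal}(\mathbf Q(\zeta)/\mathbf Q)$ to a rational linear relation among the $c_a$ shows that its coefficient vector is killed by this matrix. So the $c_a$ are linearly independent over $\mathbf Q$. The only expression of $1$ in terms of them therefore has all coefficients equal to $24/(p^2-1)$. This is not an integer when $p\ge7$. ∎

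*Proof of Theorem 2.2.* Take $h=(1,\zeta,1)$. Then $X^h$ consists of the two divisors $Y\times\{0\}\times\mathbf P^1$ and $Y\times\{\infty\}\times\mathbf P^1$. By Lemma 2.4, both have type
$$\tau=\big([Y\times\mathbf P^1],\ [(Y/\Gamma)\times\mathbf P^1]\big).$$
By Claim 1.3.2 with $j=1$, the first entry is not $2$-ruled and the two entries differ. By Lemma 2.6,
$$I_\tau(X,h)=\frac1{1-\zeta}+\frac1{1-\zeta^{-1}}=1\ne0\quad\text{in }\mathbf Q(\zeta)/\Lambda .$$

Suppose that $G$ is toral. On the model of (F1), each component $F$ of the $h$-fixed locus is $G$-stable and isomorphic to some $W\times(\mathbf P^1)^m$. The group $G$ acts trivially on $W$ and by characters on the lines. So $F/G\sim F$ by Lemma 2.4, and the two entries of $\tau(F)$ are equal. No component has type $\tau$, so $I_\tau=0$ on this model. This contradicts Lemma 2.5. ∎

*Proof of Theorem A.* Use the seed of Example 1.1. In Example 1.4, let the three factors of $G=\mu_p^3$ scale $x_1$, $u$ and $v$ respectively. Then Theorem 2.1 applies. ∎

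*Proof of Theorem B.* Use the seed of Example 1.2. Write $G=\mu_{m_1}\times\dots\times\mu_{m_r}$, with $r\le n-2$, all $m_i>1$, and $p\mid m_r$.

If $r\ge2$, let the first factor scale $x_1$ and the last scale $u$. Let the other $r-2\le d$ factors scale distinct coordinates among $x_2,\dots,x_d,v$.

If $r=1$, let $g\in G$ multiply $x_1$ by $g^p$ and $u$ by $g$. Since $|G|\ne p$, the action on $x_1$ is non-trivial.

In both cases $\Gamma\ne1$, and $G$ contains $\{1\}\times\mu_p\times\{1\}$. So $G$ is not toral, by Theorem 2.2.

For the last assertion take $G=\mu_{p^2}$. A connected algebraic subgroup of $\mathrm{Cr}_n$ is linear. Each of its elements of finite order is semisimple, and so lies in a torus. Hence a generator of $G$ lies in no such subgroup. ∎

*Proof of Theorem C.* Let $G$ act trivially on an extra factor $\mathbf P^2$. By (2), there is a $G$-equivariant birational equivalence
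$$X\times\mathbf P^2\cong(Y\times\mathbf P^2)\times\mathbf P^1\times\mathbf P^1\sim\mathbf P^d\times\mathbf P^4\times\mathbf P^1\times\mathbf P^1 .$$
On the right, $G$ acts diagonally on affine coordinates. So every subgroup in Example 1.4 is diagonalizable in $\mathrm{Cr}_{n+2}$.

Now let $e$ vary in Example 1.3. In the case of Theorem A, consider the classes $[F/G_F]$, where $A$ runs over all subgroups $(\mathbf Z/p)^2$ of $G$ and $F$ over the components in Lemma 2.3. They form a finite set that depends only on the conjugacy class of $G$ and contains $[Y/\Gamma]$.

In the case of Theorem B, consider the second entries of the types $\tau$ in Lemma 2.5 for which $I_\tau(X,h)\ne0$ for some $h\in G$ of order $p$. They form a finite set that depends only on the conjugacy class of $G$ and contains $[(Y/\Gamma)\times\mathbf P^1]$.

By Claim 1.3.2 (iii), these distinguished classes are different for different $e$. So in both cases each conjugacy class arises from only finitely many values of $e$. ∎

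## References

[AKMW] D. Abramovich, K. Karu, K. Matsuki and J. Włodarczyk, Torification and factorization of birational maps, J. Amer. Math. Soc. **15** (2002), 531–572.

[AB] M. F. Atiyah and R. Bott, A Lefschetz fixed point formula for elliptic complexes II, Ann. of Math. **88** (1968), 451–491.

[B] A. Beauville, $p$-elementary subgroups of the Cremona group, J. Algebra **314** (2007), 553–564.

[BCSS] A. Beauville, J.-L. Colliot-Thélène, J.-J. Sansuc and P. Swinnerton-Dyer, Variétés stablement rationnelles non rationnelles, Ann. of Math. **121** (1985), 283–318.

[CS] J.-L. Colliot-Thélène and J.-J. Sansuc, La descente sur les variétés rationnelles II, Duke Math. J. **54** (1987), 375–492.

[GX] T. Gong and S. Xu, Irrationality of the first stabilization of a complex smooth cubic threefold, arXiv:2609.21642.

[H] O. Haution, Fixed point theorems involving numerical invariants, Compos. Math. **155** (2019), 260–288.

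[HKT] B. Hassett, A. Kresch and Yu. Tschinkel, Symbols and equivariant birational geometry in small dimensions, in: Rationality of Varieties, Birkhäuser, 2021; arXiv:2010.08902.

[KPT] M. Kontsevich, V. Pestun and Yu. Tschinkel, Equivariant birational geometry and modular symbols, J. Eur. Math. Soc. **25** (2023), 153–202.

[KoT] M. Kontsevich and Yu. Tschinkel, Specialization of birational types, Invent. Math. **217** (2019), 415–432.

[KrT] A. Kresch and Yu. Tschinkel, Equivariant birational types and Burnside volume, Ann. Sc. Norm. Super. Pisa Cl. Sci. **23** (2022), 1013–1052.

[M] Yu. I. Manin, Cubic Forms, 2nd ed., North-Holland, 1986.

[NO] J. Nicaise and J. C. Ottem, A refinement of the motivic volume, and specialization of birational types, in: Rationality of Varieties, Birkhäuser, 2021; arXiv:2004.08161.

[P1] V. L. Popov, Tori in the Cremona groups, Izv. Math. **77** (2013), 742–771; arXiv:1207.5205.

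[P2] V. L. Popov, Jordan groups and automorphism groups of algebraic varieties, in: Automorphisms in Birational and Affine Geometry, Springer, 2014; arXiv:1307.5522.

[P3] V. L. Popov, Some subgroups of the Cremona groups, in: Affine Algebraic Geometry, World Scientific, 2013, 213–242.

[Pr] Yu. Prokhorov, Finite groups of birational transformations, arXiv:2108.13325.

[R] M. Rosenlicht, Some basic theorems on algebraic groups, Amer. J. Math. **78** (1956), 401–443.

[RY] Z. Reichstein and B. Youssin, Essential dimensions of algebraic groups and a resolution theorem for $G$-varieties, with an appendix by J. Kollár and E. Szabó, Canad. J. Math. **52** (2000), 1018–1056.

[SB] N. I. Shepherd-Barron, Stably rational irrational varieties, in: The Fano Conference, Univ. Torino, 2004, 693–700.

[St] R. Steinberg, Torsion in reductive groups, Adv. Math. **15** (1975), 63–92.

[TZ] Yu. Tschinkel and Z. Zhang, Universal torsors over quartic del Pezzo surfaces and stable rationality, arXiv:2608.20029.

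[V] V. E. Voskresenskii, Algebraic Groups and Their Birational Invariants, Amer. Math. Soc., 1998.

[X] J. Xu, A remark on the rank of finite $p$-groups of birational automorphisms, C. R. Math. Acad. Sci. Paris **358** (2020), 827–829.
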